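\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\amin}{\mathfrak{a}_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\lev}{lev}
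\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Trans}{Trans}

\title{Normal Structure of Locally Isotropic Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a reductive group scheme over a commutative ring $K$, with an irreducible absolute root system other than $\mathrm{B}_2$ and $\mathrm{G}_2$, and of isotropic rank at least $2$ at every prime ideal.
We classify the subgroups of $G(K)$ normalized by the elementary subgroup, and compute the commutator of the elementary subgroup with any subset of $G(K)$.
No integer has to be invertible in $K$, and $G$ may have no proper parabolic subgroups.
\end{abstract}

\section{Introduction}

A sandwich classification places each subgroup of $G(K)$ normalized by the elementary subgroup $E(K)$ between a relative elementary subgroup and the full congruence subgroup of the same level.
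Over arbitrary commutative rings, the first such theorem is due to J.~Wilson and I.~Golubchik~\cite{wilson,golubchik} and concerns $\mathrm{GL}_n$.
L.~Vaserstein~\cite{vaserstein} treated Chevalley groups with invertible structure constants, where the levels are ideals.
E.~Abe~\cite{abe} removed the invertibility in rank at least $3$ by allowing admissible pairs as levels.
The types $\mathrm{B}_2$ and $\mathrm{G}_2$ need more complicated levels, found by D.~Costa and G.~Keller~\cite{costa-keller-b,costa-keller-g}.

For non-split groups with a proper parabolic subgroup, $E(K)$ was introduced by V.~Petrov and A.~Stavrova~\cite{petrov-stavrova}.
Stavrova and A.~Stepanov~\cite{stavrova-stepanov} proved the classification when the isotropic rank over $K$ is at least $2$ and the structure constants are invertible.
There are separate results for orthogonal groups~\cite{vaserstein-orth} and for odd unitary groups of Witt index at least $3$~\cite{bak-preusser,preusser}.
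Our starting point is the theorem of L.~Danilevich~\cite{danilevich}.
It covers semiregular quadratic forms of odd rank $\ge 7$ that split off two hyperbolic planes over $K$, with no condition on $2$.

Two cases were left by these works.
The first is the absolute type $\mathrm{C}_\ell$ with non-invertible $2$.
As E.~Voronetsky notes in~\cite[\S 1]{voronetsky-nilpotency}, in isotropic rank $2$ it was open even over local rings, and the list of levels was only conjectural.
The second consists of groups that are isotropic only locally in the Zariski topology.
Their elementary subgroups were constructed in~\cite{voronetsky-elementary}.

We settle both cases.
Let $G$ have an irreducible absolute root system and isotropic rank at least $2$ over every $K_\fp$; in types $\mathrm{B}_2$ and $\mathrm{G}_2$ only, assume that the structure constants are invertible.
We define levels as certain additive subgroups $\fa$ of the Lie algebra.
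They amount to ideals in the simply laced types, to admissible pairs in types $\mathrm{B}_\ell$ and $\mathrm{F}_4$, and to form ideals of an Azumaya algebra in type $\mathrm{C}_\ell$.
The main result, Theorem~\ref{main}, says that $H \le G(K)$ is normalized by $E(K)$ if and only if
\[E(\fa) \le H \le C(\fa)\]
for some level $\fa$, which is then unique.
Along with it we prove
\begin{itemize}
\item the formula $[X, E(K)] = E(\lev X)$ for every subset $X \subset G(K)$, where the level $\lev X$ is given explicitly, and the equality of the transporters with $C(\fa)$ (Theorem~\ref{main});
\item a description of $E(\fa)$ by root elements, valid in particular over all local rings (Corollary~\ref{root-generators});
\item Danilevich's theorem with the global Witt index replaced by the local one (Corollary~\ref{orthogonal}).
\end{itemize}

Since $G(K)$ may contain no root subgroups, we work in $G(K_\fp)$ with subgroups normalized only by root elements whose parameters are sufficiently divisible.
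The localization tools are classical: patching in the style of Quillen~\cite{quillen}, Bak's lemma on injectivity of localization~\cite{bak}, and continuity of conjugation as in~\cite{petrov-stavrova,danilevich,voronetsky-elementary}.
Over a field we find a unipotent element by intersecting two conjugate parabolic subgroups, a device familiar from the congruence subgroup problem~\cite{raghunathan}.
To pass from fields to rings we compute the centralizer of a unipotent radical modulo $C(\fa)$ (Lemma~\ref{centralizer}).

\section{Basic Definitions}\label{definitions}

We write ${}^x y = xyx^{-1}$ and $[x,y] = xyx^{-1}y^{-1}$.
For a subset $X$ and a subgroup $Y$, the group $[X,Y]$ generated by the commutators is normalized by $Y$, because
\begin{equation}\label{commutator}
[x, yz] = [x,y]\cdot{}^y[x,z].
\end{equation}
Base rings are commutative and unital, and ``finitely generated ring'' means finitely generated over $\mathbb{Z}$.
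The \emph{content} of a subset $Y$ of a finitely generated projective module $V$ is the smallest ideal $I$ with $Y \subset VI$.

Throughout, $G$ is a reductive group scheme over $K$ with a constant irreducible absolute root system $\widetilde\Phi$.
The associated simply connected and adjoint groups are $\Gsc$ and $\Gad$.
We put $\fg = \Lie(\Gsc)$ and denote by $G(K,I)$ the kernel of $G(K) \to G(K/I)$.
Our standing assumptions are:
\begin{itemize}
\item $\Gsc$ contains a split torus of rank $2$ over $K_\fp$ for every prime ideal $\fp$;
\item $2 \in K^\times$ if $\widetilde\Phi = \mathrm{B}_2$, and $6 \in K^\times$ if $\widetilde\Phi = \mathrm{G}_2$.
\end{itemize}
They are stable under base change, and $G$ descends to a finitely generated subring over which they still hold.

We distinguish four cases.
Cases B, C, F mean that $\widetilde\Phi$ is $\mathrm{B}_\ell$ ($\ell \ge 3$), $\mathrm{C}_\ell$ ($\ell \ge 3$), $\mathrm{F}_4$.
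Case ADE comprises the simply laced systems and also $\mathrm{B}_2$, $\mathrm{G}_2$; here all nonzero structure constants are units.
Absolute roots are denoted by $\rho, \tau, \kappa$.
In a split group, $\xi_\rho$ and $h_\rho$ are the Chevalley root vectors and coroots, and $t_\rho(c)$ are the root elements.
``After splitting'' refers to a faithfully flat base change that splits $G$.

\subsection{Levels}

In case ADE let $\fs = \fg$.
Otherwise let $\fs \le \fg$ be the submodule that, after splitting, is spanned by $2\fg$ and by $\xi_\rho, h_\rho$ for short $\rho$.
This span is a Lie ideal stable under $\Gad$, so it descends to $K$, and $\fg/\fs$ is projective over $K/2K$.
For an ideal $I$ set
\[I^{(2)} = 2I + \sum_{c \in I} c^2K, \qquad \amin(I) = \fs I + \fg I^{(2)}.\]

In case C we have $\Gsc = \Sp(A,\sigma)$ for an Azumaya algebra $A$ with a symplectic involution $\sigma$, and
\[\fg = \{y \in A \mid \sigma(y) = -y\}, \qquad \fs = \{w - \sigma(w) \mid w \in A\}.\]
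After splitting, these modules are identified with the symmetric matrices and with the matrices $w + w^{\mathsf T}$.
Put $a * y = ay\sigma(a)$ for $a \in A$, $y \in \fg$.
Then $(a+a')*y - a*y - a'*y = w - \sigma(w)$ with $w = ay\sigma(a')$.
Hence $*$ makes the additive group $\fg I/\fs I$ a left module over the ring $A$, and $(AI)*\fg \subset \amin(I)$.

\begin{definition}
A \emph{level} with ideal $I$ is an additive subgroup $\fa \le \fg$ of the following form:
\begin{itemize}
\item in case ADE, $\fa = \fg I$;
\item in cases B and F, $\fa = \fs I + \fg J$ for an ideal $J$ with $I^{(2)} \subset J \subset I$;
\item in case C, $\amin(I) \subset \fa \subset \fg I$ and $A * \fa \subset \fa$.
\end{itemize}
\end{definition}

The ideal $I$ is the content of $\fa$, and $J$ is also determined by $\fa$, as one sees after splitting.
The pairs $(I,J)$ are Abe's admissible pairs~\cite{abe}.
In case C the pairs $(AI,\fa)$ are the form ideals of the form ring $(A,\fg)$ in the sense of Bak, see~\cite{bak-vavilov}.

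Sums and directed unions of levels are levels.
Every subset $Y \subset \fg$ generates a level, whose ideal $I$ is the content of $Y$.
In case C this level is additively generated by $\amin(I)$ and $A*Y$.
In cases B and F we map $Y$ to $\fg I/\amin(I) \cong (\fg/\fs)\otimes I/I^{(2)}$ and apply all linear forms on $\fg/\fs$; the values span $J/I^{(2)}$.

For a $K$-algebra $K'$ let $\fa_{K'}$ be the level generated by the image of $\fa$.
By the constructions above, it is also generated by the image of any set generating $\fa$.
If $K'$ is a quotient of $K$, then $\fa_{K'}$ is the image of $\fa$, and $\fa_\fp := \fa_{K_\fp} = \{y/s^2 \mid y \in \fa,\ s \notin \fp\}$.

Let $K_0 \subset K$ be the subring generated by the squares.
Levels are $K_0$-modules.
As $K$ is integral over $K_0$, an ideal of $K_0$ lying in no prime of $K$ is the unit ideal.
So membership in a level can be checked at all primes.

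\subsection{Congruence Subgroups}

In case C let $\Omega = \{f \in A \mid f + \sigma(f) = 1\}$.
This set is nonempty after splitting, hence nonempty, and it is a coset of $\fg$.
In the other cases let $\Omega = \fg$.
The group $G(K)$ acts on $\Omega$ and $\fg$ through $\Gad(K)$, and it permutes the levels.
The \emph{full congruence subgroup} of level $\fa$ is
\[C(\fa) = \{g \in G(K) \mid g\cdot\omega - \omega \in \fa \text{ for all } \omega \in \Omega\}.\]
It is a subgroup acting trivially on $\fg/\fa$, and ${}^gC(\fa) = C(g\cdot\fa)$.
Since $\Gad$ acts faithfully on $\fg$, the group $C(\fg I)$ is the kernel of $G(K) \to \Gad(K/I)$.

For $X \subset G(K)$ let $\lev X$ be the level generated by all $g\cdot\omega - \omega$ with $g \in X$, $\omega \in \Omega$.
Thus $X \subset C(\fa)$ if and only if $\lev X \subset \fa$.
The formation of $\lev X$ commutes with quotients.
It also commutes with localizations, as one sees by writing elements of the localized $\Omega$ as $\omega + y/s^2$.

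\begin{lemma}\label{scalar}
In case C the following holds.
\begin{itemize}
\item[(a)] If $K$ is local and $g \in C(\fg I)$, then $g$ acts on $\fg/\amin(I)$ by a scalar $\nu \in 1+I$.
\item[(b)] If $g = 1+n \in \Sp(A,\sigma)$ and $n \in AI$, then $g$ acts trivially on $\fg/\amin(I)$, and $g\cdot f - f \equiv \sigma(n) + nf\sigma(n) \pmod{\fs I}$ for $f \in \Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
For $n \in AI$ and $y \in \fg$ we have $(1+n)*y - y = ny - \sigma(ny) + n*y \in \amin(I)$.
In (a) we may assume $I \ne K$.
Then $g$ acts as conjugation by a similitude that is scalar modulo $I$.
Rescale it to lie in $1 + AI$, and let $\nu^{-1}$ be its multiplier.
In (b) use $nf + f\sigma(n) = nf - \sigma(nf) + \sigma(n)$.
\end{proof}

\subsection{Elementary Subgroup}

Let $B$ be a $K$-algebra over which $G$ has a proper parabolic subgroup $P$.
Let $E(B)$ be generated by the $B$-points of the unipotent radicals of $P$ and of an opposite parabolic subgroup.
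We use three results of Petrov and Stavrova~\cite[Theorem~1, Lemmas~14 and~17]{petrov-stavrova}.
\begin{itemize}
\item[(E1)] The group $E(B)$ does not depend on the choices and is normal in $G(B)$.
\item[(E2)] Let $\Gsc$ contain a split torus of rank $2$ over $B$, and let $s \in B$. If $\phi \in E(B_s[t])$ and $\phi(0) = 1$, then for large $N$ the element $\phi(s^Nt)$ is the image of some $\psi \in E(B[t])$ with $\psi(0) = 1$.
\item[(E3)] If $\phi \in G(B[t])$, $\phi(0) = 1$, and $\phi \in E(B_\fp[t])$ for all primes $\fp$, then $\phi \in E(B[t])$.
\end{itemize}

In general we define
\[E(K) = \{\phi(1) \mid \phi \in G(K[t]),\ \phi(0) = 1,\ \phi \in E(K_\fp[t]) \text{ for all primes } \fp\}.\]
By (E3) this agrees with the previous definition when $P$ exists.
Proposition~\ref{generators} shows that $E(K)$ is generated by root elements with sufficiently divisible parameters, which is the idea of Voronetsky's construction~\cite{voronetsky-elementary}.

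The group $E(K)$ is functorial in $K$, and it is normal in $G(K)$ by (E1).
The condition on $\phi$ is witnessed by finitely many data on a finite open cover.
Hence $E(K)$ is the union of the groups $E(K')$ over sufficiently large finitely generated subrings $K'$.
Locally, elements of $E(K)$ come from $\Gsc$, so $E(K)$ preserves every level $\fa$ and normalizes $C(\fa)$.

The \emph{relative elementary subgroup} of level $\fa$ is $E(\fa) = [C(\fa), E(K)]$.

\subsection{Elementary Relations}\label{relations}

Let $R$ be a local $K$-algebra; we keep the letters $\fg, \fs, A$ after base change.
Let $S \le \Gsc_R$ be a split torus whose nonzero weights on $\fg$ form a root system $\Phi$, possibly non-reduced.
We use the following standard facts~\cite[Exp.~XXVI]{sga3}.

The root subgroup $U_\alpha$ has Lie algebra $\fg_\alpha \oplus \fg_{2\alpha}$, and $U_\alpha/U_{2\alpha} \cong \fg_\alpha$.
Fix scheme sections $x_\alpha\colon \fg_\alpha \to U_\alpha$ with $x_\alpha(0) = 1$; they are group isomorphisms if $2\alpha \notin \Phi$.
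A cocharacter $\mu$ of $S$ defines a grading of $\fg$ and a parabolic subgroup $P_\mu = L_\mu U_\mu$.
The group $U_\mu(R)$ is filtered by degree, the quotients are the homogeneous components of $\fg$ of positive degree, and commutators induce the Lie bracket.
The first nonzero class of an element is its \emph{leading term}.
The groups $U_\alpha(R)$ generate $E(R)$, and $G(R) = E(R)L(R)$, where $L$ is the centralizer of $S$.

In each case we now choose a \emph{standard} torus $S$ and a cocharacter $\lambda$ of it.
A standard torus stays standard over any local $R$-algebra.

\paragraph{Case ADE.}
We require that $\Phi$ is irreducible of rank at least $2$ and that
\begin{equation}\label{bracket}
[\fg_\alpha, \fg_\beta] = \fg_{\alpha+\beta} \quad\text{whenever } \alpha, \beta, \alpha+\beta \in \Phi.
\end{equation}
Equivalently, every absolute root over $\alpha+\beta$ is a sum of absolute roots over $\alpha$ and $\beta$.
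A maximal split torus has these properties by~\cite[Exp.~XXVI, \S 7]{sga3} and~\cite[Lemma~4]{petrov-stavrova}.
Let $\lambda$ be any cocharacter vanishing on no root of $\Phi$.

\paragraph{Case B.}
Here $\Gsc_R$ is the spin group of a semiregular quadratic module.
This module is an orthogonal sum of two hyperbolic planes and a module $(M_0,q)$ of rank at least $3$, with polar form $b$.
The two planes define $S$, with $\Phi = \{\pm\eps_i, \pm\eps_1\pm\eps_2\}$.
Let $\lambda$ give $\eps_1, \eps_2$ the degrees $1, 0$.
Short root subgroups are parametrized by $M_0$ and long ones by $R$.
For orthogonal short roots $\alpha, \beta$ we have, as in~\cite[\S 2.3]{danilevich},
\begin{align}
[x_\alpha(u), x_\beta(v)] &= x_{\alpha+\beta}(\pm b(u,v)), \tag{B1}\label{B1}\\
[x_\alpha(u), x_{\beta-\alpha}(c)] &= x_\beta(\pm uc)\,x_{\alpha+\beta}(\pm q(u)c). \tag{B2}\label{B2}
\end{align}
By~\cite[IV.3.1.7]{knus}, $M_0 = M' \perp m_0R$ with $M' \ne 0$ regular and $q(m_0) \in R^\times$.
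So the values of $b$ generate $R$.
The components of a level $\fs I + \fg J$ are $M'J + m_0I$ for short roots and $J$ for long roots.

\paragraph{Case F.}
By the list of Tits indices over local rings~\cite{tits-indices}, $\Gsc_R$ is split.
Let $S$ be a split maximal torus, with roots $\pm\eps_i\pm\eps_j$, $\pm\eps_i$, $\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\eps_4)$.
Let $\lambda$ give $\alpha$ the degree $2(\alpha,\eps_1)$.
Relations \eqref{B1} and \eqref{B2} hold with $M_0 = R$ and $q(u) = u^2$.
If $\alpha, \beta, \alpha+\beta$ are roots of equal length, then
\begin{equation}
[x_\alpha(c), x_\beta(c')] = x_{\alpha+\beta}(\pm cc'). \tag{F1}\label{F1}
\end{equation}
Any two roots of equal length are connected by such steps $\alpha \mapsto \alpha+\beta$.

\paragraph{Case C.}
A split torus of rank $2$ gives a decomposition $1 = \sum_{i=-r}^r e_i$ into orthogonal idempotents of $A$, where $r \ge 2$, $\sigma(e_i) = e_{-i}$, and $e_i \ne 0$ for $i \ne 0$.
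We require that \emph{either $r \ge 3$, or $e_1$ and $e_2$ have rank at least $2$ after splitting}.
This holds if $r$ is maximal.
Indeed, an idempotent of rank $1$ splits $A$ and hence $(A,\sigma)$, and then $r = \ell \ge 3$.
The idempotents define $S$, with $\Phi = \mathrm{C}_r$ or $\mathrm{BC}_r$.
Let $\lambda$ give $\eps_1, \eps_2$ degree $1$ and $\eps_3, \dots, \eps_r$ degree $0$.

Put $e = e_1+e_2$, $A_{ij} = e_iAe_j$ and $\eps_{-i} = -\eps_i$.
Fix $f \in \Omega$ lying in $e_1 + \dots + e_r + A_{00}$.
For nonzero indices $i \ne \pm j$ the root elements are
\begin{align*}
T_{ij}(a) &= 1 + a - \sigma(a) = T_{-j,-i}(-\sigma(a)), & a &\in A_{ij}, &&\text{for } \eps_i - \eps_j;\\
T_i(y) &= 1 + y, & y &\in \fg\cap A_{i,-i}, &&\text{for } 2\eps_i;\\
x_i(a) &= 1 + a - \sigma(a) - a\sigma(f)\sigma(a), & a &\in A_{i0}, &&\text{for } \eps_i.
\end{align*}
The last formula gives an element of $\Sp(A,\sigma)$ for every $a \in e_iA(1 - e_i - e_{-i})$.
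Multiplying out, we get for nonzero $i,j,k$ distinct up to sign
\begin{align}
[T_{ij}(a), T_{jk}(b)] &= T_{ik}(ab), \tag{C1}\label{C1}\\
[T_{ij}(a), T_{j,-i}(b)] &= T_i(ab - \sigma(ab)), \tag{C2}\label{C2}\\
[T_{ij}(a), T_j(y)] &= T_{i,-j}(ay)\,T_i(a*y), \tag{C3}\label{C3}\\
[T_{ij}(a), x_j(b)] &\in x_i(ab)\,U_{\eps_i+\eps_j}(R)\,U_{2\eps_i}(R). \tag{C4}\label{C4}
\end{align}
The two-sided ideal generated by an element of content $I$ is $AI$.
In particular, $A_{kj}A_{jm} = A_{km}$ for $j \ne 0$.
Applying this to the $A$-module $\fg/\fs$, we see that
\begin{equation}
\amin(I)_{2\eps_i} \text{ is spanned by all } ab - \sigma(ab) \text{ and } a*y \text{ with } a \in A_{ij}I, \tag{C5}\label{C5}
\end{equation}
where $b \in A_{j,-i}$ and $y \in \fg_{2\eps_j}$.
Finally, products of two symmetric matrices span all matrices, and $E_{pq}(E_{qm}+E_{mq}) = E_{pm}$ for matrix units with $q \ne m$.
Hence
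\begin{equation}
\fg_{2\eps_j}\,\fg_{-2\eps_j} = A_{jj}, \qquad A_{jj}\,\fg_{2\eps_j} = A_{j,-j}, \qquad A_{jj}\,\fs_{2\eps_j} = A_{j,-j} \text{ if } r = 2. \tag{C6}\label{C6}
\end{equation}

\medskip
From now on, $\deg$ is the degree defined by $\lambda$.
Let $\fz \le \fg$ be the component of the highest degree $d$, and let $Z \cong \fz$ be the corresponding central subgroup of $U_\lambda$.
In case ADE, $Z$ is the root subgroup of the highest root.
In case B, $Z = U_\lambda$.
In case F, its roots are $\eps_1$ and $\eps_1\pm\eps_j$.
In case C, $\fz = e*\fg$ and $Z(R) = 1+\fz$.

\begin{lemma}\label{raising}
For every absolute root $\rho$ with $\deg\rho < d$ there is an absolute root $\tau$ such that $\deg\tau > 0$, $\rho+\tau$ is a root, and $[\xi_\rho,\xi_\tau]$ is a unit multiple of $\xi_{\rho+\tau}$.
In cases B and F, if $\rho$ is long, then $\tau$ and $\rho+\tau$ can be taken long.
\end{lemma}
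\begin{proof}
\emph{Case ADE.}
In a complex simple Lie algebra, the centralizer of the nilradical of a proper parabolic subalgebra is an irreducible module over the Levi subalgebra.
So it equals the component of highest degree.
Thus there is $\tau$ of positive degree with $\rho+\tau \in \widetilde\Phi\cup\{0\}$.
If $\tau = -\rho$, write it as a sum of two roots and replace it by a summand of positive degree.

\emph{Cases B and F.}
If $(\rho,\eps_1) \le 0$, one of the roots $\tau = \eps_1\pm\eps_j$ satisfies $(\rho,\tau) = -1$, because the absolute rank is at least $3$.
If $(\rho,\eps_1) = \frac12$, take $\tau = \eps_1 - \rho$.

\emph{Case C.}
Write $\rho = \chi+\chi'$, where $\chi,\chi'$ are weights of the natural representation and $\deg\chi \le 0$.
At least two weights have degree $1$, so one of them, $\chi''$, differs from $\pm\chi'$.
Take $\tau = \chi''-\chi$.
The root $\rho+\tau$ is short, so the structure constant is $\pm1$.
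\end{proof}

\section{Gauss Decomposition}

Let $R$ be local, $S$ a standard torus, and $\fa$ a level over $R$ with ideal $I$.
For a subgroup scheme $V \le G_R$ put $V(\fa) = V(R)\cap C(\fa)$.

\begin{lemma}\label{gauss}
The level $\fa$ is the sum of its $S$-homogeneous components $\fa_\alpha$.
If $v \in U_{-\mu}(R)$, $l \in L_\mu(R)$, $u \in U_\mu(R)$ and $vlu \in C(\fa)$, then $v,l,u \in C(\fa)$.
The group $U_\mu(\fa)$ is a product of groups $U_\alpha(\fa)$ in a suitable order.
If $I \ne R$, then $C(\fa)$ is generated by $L(\fa)$ and all $U_\alpha(\fa)$.

Outside case C, the same holds for a split maximal torus in place of $S$.
\end{lemma}
\begin{proof}
The first claim needs proof only in case C.
There $\fs I$ is homogeneous, and $y \equiv \sum_i e_i*y \pmod{\fs I}$ for $y \in \fa$.

Put $f = 0$ outside case C.
The stabilizer of $\fa$ acts on the graded group $(\fg/\fa)\oplus\mathbb{Z}$, with $\mathbb{Z}$ in degree $0$, by
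\[g(y,m) = \bigl(g\cdot y + m(g\cdot f - f),\, m\bigr).\]
The kernel of this action is $C(\fa)$.
The elements $v$, $u$, and therefore $l$, stabilize $\fa$.
Since $S$ fixes $f$, the operator $v-1$ lowers degrees, $l$ preserves them, and $u-1$ raises them.
So if $vlu$ acts trivially, then so does each factor.

For the third claim, order the indivisible roots so that each is separated from all later ones by a hyperplane, and apply the second claim repeatedly.
If $I \ne R$, then elements of $C(\fa)$ are central modulo the maximal ideal, so they lie in the open cell $U_{-\mu}LU_\mu$ for a regular $\mu$.
\end{proof}

For an absolute root $\rho$, put $I_\rho = J$ if we are in case B or F and $\rho$ is long, and $I_\rho = I$ otherwise.

\begin{lemma}\label{root-levels}
\begin{itemize}
\item[(a)] Let $G_R$ be split with maximal torus $T$, and let $\fa = \fg I$ in case C. Then $t_\rho(c) \in C(\fa)$ if and only if $c \in I_\rho$. An element $t \in T(R)$ lies in $C(\fa)$ if and only if $\rho(t) \in 1+I_\rho$ for all $\rho$.
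\item[(b)] In all cases $U_\alpha(\fa) = x_\alpha(\fa_\alpha)\,x_{2\alpha}(\fa_{2\alpha})$, and $Z(\fa)$ corresponds to $\fa\cap\fz$.
\item[(c)] The level $\fa$ is generated by $\fa\cap\fz$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The claims are clear for $\fa = \fg I$ and for $T$.
In cases B and F, the element $t_\rho(c)$ acts as $1 + c\,\mathrm{ad}\,\xi_\rho$ modulo $c^2$, and $[\xi_\rho,\fg] \subset \fs$ for short $\rho$.
This gives sufficiency.
For necessity, apply $t_\rho(c)$ to $\xi_\tau$, where $\tau$ is long and $\rho+\tau$ is a root.
The result has coefficient $\pm c$ at $\xi_{\rho+\tau}$, and $\rho+\tau$ has the length of $\rho$.

(b) Case ADE is clear.
Cases B and F follow from (a) and Lemma~\ref{gauss} after splitting.
In case C, a unipotent element of $C(\fa)$ has parameters in $AI$.
By Lemma~\ref{scalar}(b), $T_{ij}(a)$ and $x_i(a)$ lie in $C(\amin(I))$ for $a \in AI$.
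By the same lemma, for $n$ in $\fg_{2\eps_i}I$ or in $\fz I$ we have $1+n \in C(\fa)$ exactly when $n \in \fa$.

(c) Case ADE is clear, and in cases B and F both root lengths occur in $\fz$.
In case C the content of $\fa\cap\fz$ is $I$, since it contains $\fg_{\eps_1+\eps_2}I$.
The $A$-module $\fa/\amin(I)$ is generated by $e*\fa$, since $AeA = A$.
\end{proof}

\section{Localization}

From here until Proposition~\ref{finitely-generated} inclusive, $K$ is finitely generated.
Then $K$ is finite over $K_0$, and $K_0$ is Noetherian by the Artin--Tate lemma.
We write $R = K_\fp$ for a prime $\fp$ and fix a standard torus over $R$.

\subsection{Small Elements}

Let $R_0$ be the localization of $K_0$ at $\{s^2 \mid s \notin \fp\}$.
Then $R$, $\fg$ and all levels over $R$ are finitely generated $R_0$-modules.
An additive subgroup of a finitely generated $R_0$-module $V$ is \emph{open} if for every $v \in V$ it contains $vs^2K_0$ for some $s \notin \fp$.
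It suffices to check this on generators.
For $V = R$, the images of the ideals $sK$ with $s \notin \fp$ form a basis at $0$.
``For small $v$'' means ``for all $v$ in some open subgroup''.

The following properties are immediate.
Linear maps are continuous, surjective ones are open, and submodules carry the induced topology.
An open subgroup contains a multiple $vs^2$ of every $v$, with $s$ a unit of $R$.
If the values of an $R$-multilinear map span $V$, then its values on small arguments generate an open subgroup.
Also, $R$ is a topological ring, so $G(R)$ is a topological group.

The next lemma is essentially~\cite[Lemma~4.10]{bak}.

\begin{lemma}\label{injective}
Let $V$ be a finitely generated $K_0$-module.
There is a square $s \in K\setminus\fp$ such that $sK \to R$ and $sV \to V\otimes_{K_0}R_0$ are injective.
For such $s$, the group $G(K,sK)$ embeds into $G(R)$ as an open subgroup.
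\end{lemma}
\begin{proof}
Choose $s$ annihilating the kernels of both localization maps.
If $sv$ lies in such a kernel, then so does $v$, and hence $sv = 0$.
Embed $G$ in an affine space with the identity at the origin.
A point of $G(R)$ with coordinates in the image of $sK$ lifts uniquely to a point with coordinates in $sK$.
The equations of $G$ take values in $sK$ on this lift and vanish in $R$, so they vanish.
\end{proof}

For $H \le G(K)$ we denote by $H_\fp$ the group $H\cap G(K,sK)$, regarded as a subgroup of $G(R)$.
Here $s$ is a fixed element as in the lemma.

\begin{lemma}\label{leading}
Let $\Sigma \subset \Phi$ be a closed set of roots of positive degree for a cocharacter $\mu$, and let $U_\Sigma = \prod_{\gamma\in\Sigma}U_\gamma$.
Let $\fa$ be a level and $H \le G(R)$.
Suppose that for every $\gamma \in \Sigma$ and every open subgroup $W \le G(R)$, those leading terms of elements of $H\cap W\cap U_\Sigma(\fa)$ that lie in $\fa_\gamma$ generate an open subgroup of $\fa_\gamma$.
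Then $H$ contains an open subgroup of $U_\Sigma(\fa)$.
\end{lemma}
\begin{proof}
Let $V_n$ be the degree filtration of $U_\Sigma(\fa)$.
By Lemmas~\ref{gauss} and~\ref{root-levels}, all leading terms lie in $\fa$.
By descending induction, assume $V_{n+1}\cap W \le H$ for an open subgroup $W$.
A small $v \in V_n\cap W$ is congruent modulo $V_{n+1}$ to some $h \in H\cap W\cap V_n$.
Then $h^{-1}v \in V_{n+1}\cap W$, so $v \in H$.
\end{proof}

\subsection{Continuity of Conjugation}

Call $D \le G(R)$ \emph{large} if it contains an open subgroup of each $U_\alpha(R)$.
Then it contains an open subgroup of each $U_\mu(R)$.
Finite intersections of large subgroups are large.

\begin{lemma}\label{omit}
Let $\alpha \in \Phi$.
If $D \le G(R)$ contains an open subgroup of $U_\beta(R)$ for every root $\beta$ not proportional to $\alpha$, then $D$ is large.
\end{lemma}
\begin{proof}
It suffices to treat $U_\alpha$.
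In case ADE choose a system of positive roots for which $\alpha$ is dominant.
No simple root is proportional to $\alpha$.
By~\eqref{bracket}, iterated brackets of simple root spaces span all positive root spaces.
So Lemma~\ref{leading} applies with $\fa = \fg$.

In case B use \eqref{B1} for long $\alpha$ and \eqref{B2} for short $\alpha$.
In case F use \eqref{F1}.
In case C use \eqref{C3} and \eqref{C6} for $\eps_i+\eps_j$; use \eqref{C2}, \eqref{C3} and \eqref{C5} for $2\eps_i$; and use \eqref{C4} with Lemma~\ref{leading} for $\eps_i$.
\end{proof}

\begin{proposition}\label{continuity}
Let $D$ be large.
Then $g^{-1}Dg$ is large for every $g \in G(R)$, and $\bigcap_{c\in K} g(c)^{-1}Dg(c)$ is large for every $g \in E(R[t])$.
\end{proposition}
\begin{proof}
The second property is preserved under products, so let $g \in U_\gamma(R[t])$.
If $\beta$ is not proportional to $\gamma$, then $U_\beta$ and $U_\gamma$ lie in a common $U_\mu$.
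The map $(c,x) \mapsto {}^{g(c)}x$ from $R\times U_\beta(R)$ to $U_\mu(R)$ is polynomial and equals $1$ at $x = 1$.
Hence its values lie in $D$ for small $x$ and all $c \in K$.
Now apply Lemma~\ref{omit}.

The first claim follows, since $G(R) = E(R)L(R)$ and $L(R)$ acts on each $U_\alpha(R)$ by homeomorphisms.
\end{proof}

\subsection{Generators of the Elementary Subgroup}

\begin{proposition}\label{generators}
The group $E(K)_\fp$ is large for every prime $\fp$.
Conversely, if $D \le G(K)$ and $D_\fp$ is large for every $\fp$, then $E(K) \le D$.
\end{proposition}
\begin{proof}
Take $s$ as in Lemma~\ref{injective}, so divisible that $S$ and an isomorphism of pointed schemes $U_\alpha \cong \mathbb{A}^n$ are defined over $K_s$.
Let $B = K[t_1,\dots,t_n]$, and let $y(t) \in U_\alpha(B_s[t])$ have coordinates $tt_i$.
For large $N$, the element $y(s^Nt)$ lifts to $\phi \in G(B[t])$ with $\phi(0) = 1$.
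Any two such lifts agree after a further substitution $t \mapsto s^mt$.

Cover $\operatorname{Spec}K$ by finitely many $\operatorname{Spec}K_{s_j}$ over which $\Gsc$ contains a split torus of rank $2$.
By (E2), after increasing $N$ we have $\phi \in E(B_{s_j}[t])$ for all $j$.
Specializing the $t_i$ in $K$ and replacing $t$ by $st$, we see that $E(K)_\fp$ contains all points of $U_\alpha$ with coordinates in $s^{N+1}K$.

Conversely, let $\phi$ be as in the definition of $E(K)$, and put $F(t,t') = \phi(t+t')\phi(t')^{-1}$.
Since $F(a+a',c) = F(a,a'+c)F(a',c)$, the set
\[\{a \in K \mid F(ac',c) \in D \text{ for all } c,c' \in K\}\]
is an ideal.
Fix $\fp$.
We have $F \in E(R[t,t'])$ and $F(0,t') = 1$.
So $F$ is a product of elements ${}^{g(t')}y(t,t')$, where $g \in E(R[t'])$, $y \in U_\alpha(R[t,t'])$ and $y(0,t') = 1$.
By Proposition~\ref{continuity}, the image of $F(a,c)$ lies in $D_\fp$ for all $c \in K$ and all $a$ divisible by a suitable element outside $\fp$.
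Also $F(a,c) \in G(K,aK)$, so Lemma~\ref{injective} shows that our ideal is not contained in $\fp$.
Thus it contains $1$, and $\phi(1) = F(1,0) \in D$.
\end{proof}

\section{Preliminary Computations}

\subsection{Local Transporters}

Let $H \le G(R)$ be normalized by a large subgroup $D$.
We may and do assume $D \le E(R)$.
Put
\[H^* = \{g \in G(R) \mid [g,D'] \le H \text{ for some large } D'\}.\]
For a level $\fb$, we call $H$ \emph{$\fb$-open} if it contains an open subgroup of each $U_\alpha(\fb)$.
By Lemma~\ref{gauss}, it then contains an open subgroup of each $U_\mu(\fb)$.

\begin{lemma}\label{star}
\begin{itemize}
\item[(a)] The set $H^*$ is a subgroup that contains $H$ and is normalized by $D$.
\item[(b)] If $H$ is $\fb$-open and $\fc$-open, then it is $(\fb+\fc)$-open.
\item[(c)] If $H$ is $\fb$-open, then $C(\fb) \le H^*$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Proposition~\ref{continuity} and the identities $[gg',x] = [g,{}^{g'}x]\,[g',x]$ and $[g^{-1},x] = [g,g^{-1}xg]^{-1}$.
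Part (b) is Lemma~\ref{leading} for $\Sigma = \{\alpha,2\alpha\}\cap\Phi$.

In (c), if $\fb = \fg$, then $H$ is large and we take $D' = H\cap g^{-1}Hg$.
Otherwise, by Lemma~\ref{gauss}, it suffices to consider $g \in L(\fb)$ and $g \in U_\gamma(\fb)$.
By~\eqref{commutator}, the set $D' = \{x \in D \mid [g,x] \in H\}$ is a subgroup.
Let $x \in U_\beta(R)$ be small, with $\beta$ not proportional to $\gamma$ in the second case.
Then $[g,x]$ is a small element of some $U_\mu(\fb)$, so $x \in D'$.
By Lemma~\ref{omit}, $D'$ is large.
\end{proof}

\subsection{Enlarging the Level}

\begin{proposition}\label{enlarge}
Let $H$ be $\fb$-open and normalized by a large subgroup.
If $H^*$ contains an element $z \in Z(R)\setminus C(\fb)$, then $H$ is $\fc$-open for some level $\fc \not\subset \fb$.
\end{proposition}

Let $I$, and $J$ in cases B and F, be the ideals of $\fb$.
We use throughout that $C(\fb) \le H^*$, and that iterated commutators of an element of $H^*$ with small root elements lie in $H$.

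\begin{proof}[Proof in case ADE]
Write $z = x_\theta(u)$, where $\theta$ is the highest root.
Let $I' \not\subset I$ be the content of $u$.
We show that $H$ is $\fg I'$-open.
Roots of $\Phi$ of maximal length are called long.

Let $\alpha$ be long, and let $\beta$ be a root not proportional to $\alpha$ with $(\alpha,\beta) < 0$.
Write $s_\beta(\alpha) = \alpha+n\beta$.
The iterated commutator of $x_\alpha(w)$ with $x_\beta(v_1),\dots,x_\beta(v_n)$ equals
\begin{equation}\label{move}
x_{\alpha+n\beta}\bigl([\dots[w,v_1],\dots,v_n]\bigr).
\end{equation}
Indeed, after $n-1$ steps only the roots $\alpha+(n-1)\beta$, $\alpha+n\beta$ and, if $n = 3$, $2\alpha+3\beta$ occur.
Their root subgroups commute with each other, and the last two commute with $U_\beta$.

Call the linear map $\fg_\alpha \to \fg_{\alpha+n\beta}$ in~\eqref{move} a \emph{move}.
We claim that nonempty compositions of moves span $\Hom(\fg_\alpha,\fg_{\alpha'})$ for all long $\alpha,\alpha'$.
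Moves are multilinear in the $v_i$, so we may split $G$ and take the $v_i$ among the root vectors.
Call two absolute roots $\rho,\rho'$ over long roots \emph{linked} if such a composition sends $\xi_\rho$ to a unit multiple of $\xi_{\rho'}$.
This relation is symmetric and transitive.
By~\eqref{bracket}, if $\gamma$ and $\gamma+\beta$ are roots, then to any absolute root over $\gamma$ one can add a root over $\beta$.
All long roots of $\Phi$ are connected by the steps $\alpha \mapsto s_\beta(\alpha)$.
So an absolute root over one long root is linked to some absolute root over each other long root.

The absolute roots over a fixed long $\alpha$ are connected by adding roots $\kappa$ that lie over $0$.
This follows from the irreducibility recalled in Lemma~\ref{raising}, since $\alpha$ is the highest root for some order.
Suppose that $\rho$ and $\rho+\kappa$ lie over $\alpha$.
Then $\widetilde\Phi$ has rank at least $3$ and is simply laced.
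The absolute roots not lying over $\mathbb{R}\alpha$ span the whole space, as $\widetilde\Phi$ is irreducible.
Hence $\kappa = \tau-\tau'$, with $\tau,\tau'$ over a root $\beta \notin \mathbb{R}\alpha$.
Since $(\rho,\kappa) < 0$, we may assume $(\rho,\tau) < 0$, replacing $(\tau,\tau')$ by $(-\tau',-\tau)$ if needed.
Then $\rho+\tau = (\rho+\kappa)+\tau'$ is a root over $\alpha+\beta$.
Adding further roots over $\beta$ until we reach $s_\beta(\alpha)$, we see that $\rho$ and $\rho+\kappa$ are linked.

Thus all absolute roots over long roots are linked.
A composition linking $\rho$ to $-\rho$ has weight $-2\rho$, so it kills all other root vectors.
Following it by a composition linking $-\rho$ to $\rho'$, we obtain all matrix units.
This proves the claim.

For long $\alpha$, let $N_\alpha$ be the module of those $w \in \fg_\alpha$ for which $x_\alpha(wc) \in H$ for small $c \in R$.
By~\eqref{move}, the moves send $u$ into these modules and map them into each other.
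So $N_\alpha \supset \fg_\alpha I'$, and $H$ contains an open subgroup of $U_\alpha(\fg I')$.

Now let $\alpha$ be any root with this last property and with $2\alpha \notin \Phi$.
Choose a system of positive roots containing $\alpha$.
Let $\Sigma$ consist of the roots obtained from $\alpha$ by adding positive roots one at a time.
By~\eqref{bracket} and Lemma~\ref{leading}, $H$ contains an open subgroup of $U_\Sigma(\fg I')$.
So the property passes from $\alpha$ to every root $\alpha+\beta$ with $\beta \in \Phi\setminus\mathbb{R}\alpha$.
Every root is reached from a long one in at most two such steps.
\end{proof}

\begin{proof}[Proof in case B]
Suppose that $h = x_{\alpha-\beta}(c)\,x_\alpha(u)\,x_{\alpha+\beta}(c') \in H^*$ for some orthogonal short roots $\alpha,\beta$.
By \eqref{B1} and \eqref{B2},
\[[[h,x_\beta(v)],x_\beta(v')] = x_{\alpha+\beta}(\pm b(v,v')c).\]
So $x_{\alpha+\beta}(ct) \in H$ for small $t$.
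These elements have the same form as $h$, for the pair $(\beta,-\alpha)$.
Repeating the argument, we reach all long roots.
Then \eqref{B2} shows that $H$ is $\fg c$-open.
Hence we are done if $c \notin J$ for some such $h$, and we assume that this never happens.

Write $z$ in the above form.
Both long parameters lie in $J$, so $x_\alpha(u) \in H^*$ and $u \notin M'J + m_0I$.
By \eqref{B1} and our assumption, $b(u,M_0) \subset J$.
Therefore $u \in M'J + m_0c$ with $2c \in J$ and $c \notin I$, and $x_\alpha(m_0c) \in H^*$.
By \eqref{B2},
\[x_\beta(\pm m_0ct)\,x_{\alpha+\beta}(\pm q(m_0)c^2t) \in H\]
for small $t$.
Our assumption gives $c^2 \in J$, and so $x_\beta(m_0ct) \in H$ for small $t$.
Repeating this step, we reach all short roots.
Thus $H$ is $\fc$-open for the level $\fc = \fs(I+cR) + \fg J$.
\end{proof}

\begin{proof}[Proof in case F]
If $x_\alpha(c) \in H^*$, then by \eqref{F1} we have $x_{\alpha'}(ct) \in H$ for small $t$ and all $\alpha'$ of the same length as $\alpha$.
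By \eqref{B1} and \eqref{B2}, $H$ is then $\fg c$-open if $\alpha$ is long, and $\amin(cR)$-open if $\alpha$ is short.
So it suffices to find a root element in $H^*\setminus C(\fb)$.

Write $z = x_{\eps_1}(u)\prod_j x_{\eps_1+\eps_j}(c_j)$, where $j \in \{\pm2,\pm3,\pm4\}$ and $\eps_{-j} = -\eps_j$.
If all $c_j \in J$, take $x_{\eps_1}(u)$.
If $c_j \notin J$, choose $k,m$ so that $j,k,m$ are distinct up to sign, and take
\[[[z,x_{\eps_k-\eps_j}(t)],x_{\eps_m-\eps_k}(t)] = x_{\eps_1+\eps_m}(\pm c_jt^2)\]
for a small unit $t$.
\end{proof}

\begin{proof}[Proof in case C]
\emph{Step 1. If $T_{ij}(a) \in H\,U_{2\eps_i}(R)$ and $a$ has content $I'$, then $H$ is $\amin(I')$-open.}

Let $N_{km}$ be the module of those $w \in A_{km}$ for which $T_{km}(wc) \in H$ for small $c \in R$.
We first show that
\begin{equation}\label{right}
aA_{jk} \subset N_{ik} \quad\text{for all } k \ne 0,\pm i.
\end{equation}
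If $r \ge 3$, this follows from \eqref{C1}, applied twice when $k = \pm j$.

Let $r = 2$, and choose $h \in H\cap T_{ij}(a)U_{2\eps_i}(R)$.
By \eqref{C3}, for small $y \in \fg_{2\eps_j}$ we have
\[T_{i,-j}(ay)\,T_i(a*y) = [h,T_j(y)] \in H.\]
So $ay$ satisfies the same hypothesis as $a$.
If moreover $y = w-\sigma(w)$ with small $w \in A_{j,-j}$, then \eqref{C2} gives
\[T_i(a*y) = [h,T_{j,-i}(w\sigma(a))] \in H,\]
and hence $T_{i,-j}(ay) \in H$.
It follows that $T_{i,-j}(ay_1y_2y_3) \in H$ for small $y_1 \in \fg_{2\eps_j}$, $y_2 \in \fg_{-2\eps_j}$, $y_3 \in \fs_{2\eps_j}$.
By \eqref{C6} the products $y_1y_2y_3$ span $A_{j,-j}$.
This proves~\eqref{right} for $k = -j$, and a second application proves it for $k = j$.

By~\eqref{right}, the family $N_{km}$ is stable under right multiplication by the components of $A$ whenever the indices are admissible.
Since $\sigma(N_{km}) = N_{-m,-k}$, it is also stable under left multiplication.
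As $AaA = AI'$, we get $N_{km} \supset A_{km}I'$ for all nonzero $k \ne \pm m$.
The roots $2\eps_k$ are now handled by \eqref{C2}, \eqref{C3} and \eqref{C5}, and the roots $\eps_k$ by \eqref{C4} and Lemma~\ref{leading}.

\smallskip
\emph{Step 2. If $T_j(y) \in H^*$ and $y \in \fg I$, then $H$ is $\fc$-open for the level $\fc = \fb + A*y$.}

Since $H$ is $\fb$-open, \eqref{C3} gives $T_i(a*y) \in H$ for small $a \in A_{ij}$, where $i \ne \pm j$.
The map $a \mapsto a*y$ is continuous and additive modulo $\fs I$.
So a second application of \eqref{C3} gives the same for $i = \pm j$.
Since $K_0$ is additively generated by squares, these elements $a*y$ and the small elements of $\fb_{2\eps_i}$ generate an open subgroup of $\fc_{2\eps_i} = \fb_{2\eps_i} + A_{ij}*y$.
For all other roots $\fc_\alpha = \fb_\alpha$, and Lemma~\ref{root-levels}(b) applies.

\smallskip
\emph{Step 3.}
Write $z = 1+n$ and $n = n_{11}+n_{12}+n_{21}+n_{22}$, where $n_{ij} \in A_{i,-j}$ and $n_{12} = -\sigma(n_{21})$.
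For distinct $i,j > 0$ and $a \in A_{ij}$ we have $[T_{ij}(a),z] = 1 + an - \sigma(an) + a*n$.
In particular,
\begin{equation}\label{levi}
[T_{12}(a),z] = T_{1,-2}(an_{22})\,T_1\bigl(an_{21} - \sigma(an_{21}) + a*n_{22}\bigr).
\end{equation}
\begin{itemize}
\item If $n_{22} \notin AI$, then $an_{22} \notin AI$ for some small $a$, and Step 1 applies. The case $n_{11} \notin AI$ is symmetric.

\item Let $n_{11},n_{22} \in AI$ and $n_{21} \notin AI$. If $r \ge 3$, then
\[[T_{32}(a),z] \in T_{3,-1}(an_{21})\,T_{3,-2}(an_{22})\,U_{2\eps_3}(R).\]
The middle factor lies in $H$ for small $a$, so Step 1 applies.

If $r = 2$, then $an_{21} - \sigma(an_{21}) \notin AI$ for some $a \in A_{12}$, and hence for some small $a$.
Indeed, after splitting, $A_{12}n_{21}$ is a left ideal of square matrices of size at least $2$.
It contains a matrix $w$ with an entry $w_{qp} \notin I$.
For $m \ne p$, the matrix $E_{mq}w + (E_{mq}w)^{\mathsf T}$ has this entry at position $(m,p)$.
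Now the element~\eqref{levi} falls under the previous item.

\item Let $n \in AI$. Then $n \equiv n_{11}+n_{22} \pmod{\fs I}$, and we may assume $n_{22} \notin \fb$.
The annihilator of $n_{22}$ in the $A$-module $\fg I/\fb$ is a left ideal not containing $e_2$.
Since $AA_{12} = Ae_2$, we have $a*n_{22} \notin \fb$ for some small $a \in A_{12}$.
By~\eqref{levi}, $T_1(a*n_{22}) \in H\,C(\fb) \subset H^*$, and Step 2 applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Centralizer of the Unipotent Radical}

\begin{lemma}\label{centralizer}
Let $G$ be adjoint, let $R'$ be a quotient of a localization of $R$ at a prime, and let $\fn$ be a nilpotent ideal of $R'$.
Let $\fb$ be a level over $R'$ with ideal $I \subset \fn$.
Let $O \le U_\lambda(R')$ be the image of an open subgroup of $U_\lambda(R)$.
If $g \in G(R',\fn)$ stabilizes $\fb$ and $[g,O] \le C(\fb)$, then $g \in Z(R')\,C(\fb)$.
\end{lemma}
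\begin{proof}
Multiplying $g$ by elements of $Z(R')$ or $C(\fb)$ preserves the commutator condition.

\smallskip
\emph{Step 1. Assume that $\fb = \fg I$ if we are in case C.}
We may pass to a faithfully flat local extension that splits $G$, with a maximal torus $T$ containing the image of $S$.
To see that the conclusion descends, note that for $\fb = \fg I$ it says that $g$ lies in $Z$ modulo $I$.
In case B it says, by Lemma~\ref{gauss}, that the $U_{-\lambda}$- and $L_\lambda$-factors of $g$ lie in $C(\fb)$.
In case F no extension is needed.

Suppose that $g \in G(R',\fn^j)$ with $j \ge 1$, and let $Y$ be its class in $\Lie(G)\otimes\fn^j/\fn^{j+1}$.
Let $\fk$ be the image of $C(\fb)\cap G(R',\fn^j)$ in this module, and let $\bar I_\rho$ be the image of $I_\rho\cap\fn^j$ in $\fn^j/\fn^{j+1}$.
Then
\[\fk = \Bigl\{Y_0 + \sum_\rho \xi_\rho\otimes c_\rho \Bigm| c_\rho \in \bar I_\rho \text{ and } \rho(Y_0) \in \bar I_\rho \text{ for all } \rho\Bigr\},\]
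where $Y_0 \in \Lie(T)\otimes\fn^j/\fn^{j+1}$.
This follows from Lemmas~\ref{gauss} and~\ref{root-levels}(a), once we know that such a $Y_0$ lifts to $T(\fb)$.
Choose a lift $t$ with $\rho(t) \in 1 + (I_\rho\cap\fn^j)$ for the simple roots $\rho$.
In cases B and F, long roots have even coefficients at short simple roots, and squares of elements of $1+I$ lie in $1+J$.
So $t \in T(\fb)$.

We have $x\cdot Y - Y \in \fk$ for $x \in O$, and $\fk$ is $O$-stable.
If $Y \notin \fk$, let $Y_i$ be its component of lowest degree outside $\fk$.
Taking $x$ in root subgroups and comparing terms of lowest degree, we get $[v,Y_i] \in \fk$ for the leading term $v$ of $x$.
These leading terms span $\Lie(U_\lambda)$.
Since $\fk$ is a $T$-homogeneous submodule, every $T$-homogeneous component $Y'$ of $Y_i$ satisfies $[\xi_\tau,Y'] \in \fk$ whenever $\deg\tau > 0$.

Suppose that $i < d$.
If $Y' = \xi_\rho\otimes c$, then Lemma~\ref{raising} gives $c \in \bar I_{\rho+\tau} \subset \bar I_\rho$.
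If $Y'$ has weight zero, then $\rho(Y') \in \bar I_\rho$ for all $\rho$ of nonzero degree.
For $\deg\rho = 0$ the same follows by writing $\rho = (\rho+\tau)-\tau$ as in Lemma~\ref{raising}.
So $Y_i \in \fk$, a contradiction.
Hence $i = d$, and we can move $g$ into $G(R',\fn^{j+1})$ by elements of $Z(R')$ and $C(\fb)$.
Induction on $j$ completes this step.

\smallskip
\emph{Step 2. Case C with arbitrary $\fb$.}
By Step 1 for the level $\fg I$, we may assume $g \in C(\fg I)$.
By Lemma~\ref{scalar}, $g$ acts on $\fg/\fb$ by a scalar $\nu \in 1+I$.
Let $\eta$ be the class of $g\cdot f - f$ in the $A$-module $\fg I/\fb$.
Each $x \in O$ commutes with $g$ on $\Omega/\fb$.
Evaluating at $f$, we get
\begin{equation}\label{cocycle}
(x-1)*\eta = (\nu-1)(x\cdot f - f) \quad\text{in } \fg I/\fb.
\end{equation}
Note that $(1+n)\cdot f - f = -n$ for $n \in \fz$.
We use three kinds of $x$, with parameters that come from small elements over $R$.
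\begin{itemize}
\item For $x = T_{1,-2}(a)$ the right side of~\eqref{cocycle} vanishes, as $(\nu-1)\fs \subset \fb$.
Applying $e_1$ and $e_2$, we get $a*\eta = \sigma(a)*\eta = 0$.
The annihilator of $\eta$ is a left ideal, so it contains $e_{-2}$ and $e_{-1}$.
Thus $\sigma(e)*\eta = 0$.

\item For $x = 1+n$ with $n \in \fz \subset A\sigma(e)$, the left side now vanishes, so $(\nu-1)n \in \fb$.
Such $n$ generate the $A$-module $\fg/\fs$, and multiplication by $\nu-1$ is an $A$-linear map $\fg/\fs \to \fg I/\fb$.
Hence $(\nu-1)\fg \subset \fb$.
So $g$ acts trivially on $\fg/\fb$, and the right side of~\eqref{cocycle} always vanishes.

\item Let $e' = 1-e-\sigma(e)$. For $x = x_1(a)$ with $a \in e_1Ae'$ we have $x-1-a \in A\sigma(e)$, so $a*\eta = 0$. Thus $e'*\eta = 0$.
\end{itemize}
Therefore $\eta = e*\eta$ is the class of some $n \in \fz I$.
The element $(1+n)g$ acts trivially on $\fg/\fb$ and fixes $f$ modulo $\fb$, so it lies in $C(\fb)$.
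\end{proof}

\section{Proof of the Standard Classification}

\subsection{Extracting Unipotent Elements}

Let $\fq \subset \fp$ be a prime with residue field $k$.
Everything proved for the pair $(K,R)$ also applies to the pairs $(K,R_\fq)$ and $(K/\fq,k)$, with the same standard torus.
The images of a large subgroup of $G(R)$ in $G(R_\fq)$ and $G(k)$ are large.

\begin{lemma}\label{field}
Let $G$ be adjoint, and let $1 \ne X \le G(k)$ be normalized by a large subgroup $D \le G(k)$.
Then $X\cap Z(k) \ne 1$.
\end{lemma}
\begin{proof}
If $k$ is finite, then $K/\fq = k$ and $E(k) \le D$.
The group $E(k)$ is simple and has trivial centralizer in $G(k)$, since the rank is at least $2$ and the groups $\mathrm{B}_2(\mathbb{F}_2)$, $\mathrm{G}_2(\mathbb{F}_2)$ are excluded~\cite{tits,steinberg}.
So $E(k) \le X$.

Let $k$ be infinite.
We use the structure theory of~\cite{borel-tits}.
Nonzero ideals of $K/\fq$ are infinite, so open neighborhoods of $0$ in $k^n$ are Zariski dense.
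Hence $D$ is dense in $G_k$.
The closure of $X$ is then a nontrivial normal subgroup, so $X$ is dense too.
Choose a regular semisimple $g \in X$.

Choose a maximal $k$-split torus containing the image of $\lambda$, and a minimal parabolic $k$-subgroup $P \le P_\lambda$ containing this torus.
Since the $k$-rank is at least $2$, there is a proper parabolic $k$-subgroup $Q \ge P_\lambda$ with $Q \ne P$.
It contains the root subgroups $V_{\pm\gamma}$ of two opposite $k$-roots.
Write $g = pwp'$ in the Bruhat decomposition, with $p,p' \in P(k)$.
Changing the sign of $\gamma$, we may assume that $w(\gamma)$ is positive.
Then $V = p'^{-1}V_\gamma p'$ and ${}^gV$ both lie in $Q$.

The root $\gamma$ is conjugate to a dominant root, so $V$ is $G(k)$-conjugate to a subgroup of $U_\lambda$.
By Proposition~\ref{continuity}, $D\cap V(k)$ is open in $V(k)$ and hence dense in $V$.
The connected centralizer of $g$ is a torus, so $h = [g,x] \ne 1$ for some $x \in D\cap V(k)$.
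Thus $1 \ne h \in X\cap Q(k)$.

The unipotent radical $U_Q \le U_\lambda$ contains its own centralizer, as $G$ is adjoint and simple.
So either $h$ itself, or its commutator with some element of the dense subgroup $D\cap U_Q(k)$, is a nontrivial element of $X\cap U_\lambda(k)$.
Taking iterated commutators with $D\cap U_\lambda(k)$, we find a nontrivial element of $X$ in the center of $U_\lambda$.
By Lemma~\ref{raising}, its leading term has degree $d$.
\end{proof}

\begin{proposition}\label{extraction}
Let $\fb$ be a level over $R$.
Suppose that $X \le G(R)$ stabilizes $\fb$, is normalized by a large subgroup $D \le E(R)$, and strictly contains $C(\fb)$.
Then $X\cap Z(R) \not\subset C(\fb)$.
\end{proposition}
\begin{proof}
We may assume that $G$ is adjoint, replacing $X$ by the product of its image with the congruence subgroup of level $\fb$ in $\Gad(R)$.
The ideal $I$ of $\fb$ is proper.
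If $X$ has nontrivial image modulo some minimal prime over $I$, let $\fq$ be such a prime.
Otherwise let $\fq$ be the maximal ideal of $R$.
Put $R' = R_\fq/I^{(2)}R_\fq$ and $\fb' = \fb_{R'}$, and let $\fn$ be the nilradical of $R'$.
Then $IR' \subset \fn$, and $C(\fb_\fq)$ is the preimage of $C(\fb')$.

The image of $X$ in $G(R')$ contains an element of $Z(R')G(R',\fn)$ outside $C(\fb')$.
For the first choice of $\fq$ this follows from Lemma~\ref{field}, because $\fn$ is the maximal ideal.
For the second choice, the whole image lies in $G(R',\fn)$.

Let $O$ be the image of $D\cap U_\lambda(R)$.
It centralizes $Z(R')$ and acts unipotently on each $\Lie(G)\otimes\fn^j/\fn^{j+1}$.
So all sufficiently long iterated commutators of our element with $O$ are trivial.
Take a longest one outside $C(\fb')$.
It commutes with $O$ modulo $C(\fb')$, and so does its factor in $G(R',\fn)$.
By Lemma~\ref{centralizer} it lies in $Z(R')C(\fb')$.
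Hence there is $z \in Z(R_\fq)\setminus C(\fb_\fq)$ in the product of the image of $X$ with $C(\fb_\fq)$.

It remains to return from $R_\fq$ to $R$.
As in Lemma~\ref{injective}, choose a square $s \in R\setminus\fq$ such that $sR$ and $s(\fg/\fb)$ embed into their localizations at $\fq$.
Then $G(R,sR)$ is an open subgroup of $G(R_\fq)$, and $G(R,sR)\cap C(\fb_\fq) \le C(\fb)$.
Regard $H = X\cap G(R,sR)$ as a subgroup of $G(R_\fq)$.
It is normalized by the image of $D$, and it is $\fb_\fq$-open.

The group $H^*$ contains $C(\fb_\fq)$ by Lemma~\ref{star}.
It contains the image of $X$, because $[X, D\cap G(R,sR)] \le H$.
So $z \in H^*$, and by Proposition~\ref{enlarge} the group $H$ is $\fc$-open for some $\fc \not\subset \fb_\fq$.
By Lemma~\ref{root-levels}(b,c), $H$ contains an element of $Z(R_\fq)\setminus C(\fb_\fq)$.
This element lies in $Z(R)$, since $sR \to R_\fq$ is injective.
\end{proof}

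\subsection{Computing Transporters}

By Lemma~\ref{root-levels}(b,c), every open subgroup of $Z(\fb)$ has level $\fb$.
We use this several times below.

\begin{proposition}\label{local}
Let $H \le E(R)$ be normalized by a large subgroup.
Then $H$ is $(\lev H)$-open, and $H^* = C(\lev H)$.
\end{proposition}
\begin{proof}
The $R_0$-module $\fg$ is Noetherian.
So by Lemma~\ref{star}(b) there is a largest level $\fb$ for which $H$ is $\fb$-open.
Let $X$ be the stabilizer of $\fb$ in $H^*$.
It contains $H$ and $C(\fb)$, and it is normalized by a large subgroup of $E(R)$.
If $X \ne C(\fb)$, then Propositions~\ref{extraction} and~\ref{enlarge} contradict the choice of $\fb$.
So $H \le X = C(\fb)$.
As $H$ contains an open subgroup of $Z(\fb)$, we have $\lev H = \fb$.

If $g \in H^*$, then ${}^gz = [g,z]z \in H$ for small $z \in Z(\fb)$.
Taking levels, we get $g\cdot\fb \subset \fb$.
The same holds for $g^{-1}$, so $H^* = X$.
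\end{proof}

For $H \le G(K)$ put $\Trans(H) = \{g \in G(K) \mid [g,E(K)] \le H\}$.

\begin{proposition}\label{finitely-generated}
Let $K$ be finitely generated.
\begin{itemize}
\item[(a)] If $H$ is a normal subgroup of $E(K)$, then $\Trans(H) = C(\lev H)$, and $H_\fp$ is $(\lev H)_\fp$-open for every $\fp$.
\item[(b)] For every level $\fa$ we have $\lev\bigl(C(\fa)\cap E(K)\bigr) = \fa$.
\item[(c)] The group $E(K)$ is perfect.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Put $\fa = \lev H$.
The group $H_\fp$ is normalized by the large subgroup $E(K)_\fp$, and the image of $H$ lies in $H_\fp^*$.
By Proposition~\ref{local}, $\lev H_\fp = \fa_\fp$, the group $H_\fp$ is $\fa_\fp$-open, and $H_\fp^* = C(\fa_\fp)$.

If $g \in \Trans(H)$, then $g \in H_\fp^*$ for all $\fp$, so $g \in C(\fa)$.
Conversely, let $g \in C(\fa)$.
By~\eqref{commutator}, the set $D = \{x \in E(K) \mid [g,x] \in H\}$ is a subgroup.
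We have $g \in H_\fp^*$, and the normal subgroup $G(K,sK)$ embeds into $G(K_\fp)$.
Hence $D_\fp$ is large for every $\fp$, and $D = E(K)$ by Proposition~\ref{generators}.

(b) Apply Lemma~\ref{injective} to $V = \fg/\fa$.
Then an element of $G(K,sK)$ lies in $C(\fa)$ as soon as its image lies in $C(\fa_\fp)$.
So the image of $C(\fa)\cap E(K)$ contains an open subgroup of $Z(\fa_\fp)$, and its level is $\fa_\fp$ for every $\fp$.

(c) Let $H = [E(K),E(K)]$.
By (a), $E(K) \le C(\lev H)$, so $\lev H = \fg$ by (b).
By (a) again, all $H_\fp$ are large.
Proposition~\ref{generators} gives $H = E(K)$.
\end{proof}

Perfectness of locally isotropic elementary groups is due to Voronetsky~\cite{voronetsky-elementary}; we included (c) because we use a different definition.

\subsection{The Classification}

\begin{theorem}\label{main}
Let $K$ be a commutative ring and $G$ a reductive group scheme over $K$ with a constant irreducible absolute root system $\widetilde\Phi$.
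Suppose that $\Gsc$ contains a split torus of rank $2$ over every $K_\fp$.
If $\widetilde\Phi = \mathrm{B}_2$, assume $2 \in K^\times$, and if $\widetilde\Phi = \mathrm{G}_2$, assume $6 \in K^\times$.
\begin{itemize}
\item[(a)] For every subset $X \subset G(K)$ we have $[X,E(K)] = E(\lev X)$.
\item[(b)] For every level $\fa$ we have $\lev E(\fa) = \lev C(\fa) = \fa$, and
\[[E(\fa),E(K)] = E(\fa), \qquad \Trans(E(\fa)) = \Trans(C(\fa)) = C(\fa).\]
\item[(c)] A subgroup $H \le G(K)$ is normalized by $E(K)$ if and only if
\[E(\fa) \le H \le C(\fa)\]
for some level $\fa$. This level is unique and equals $\lev H$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $K'$ run over the sufficiently large finitely generated subrings of $K$.
The group $E = E(K)$ is the union of the groups $E(K')$, so it is perfect.
By the three subgroups lemma,
\begin{equation}\label{relative-perfect}
E(\fa) = [C(\fa),[E,E]] \le [[C(\fa),E],E] = [E(\fa),E] \le E(\fa).
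\end{equation}

In case C, membership in $C(\fa)$ is not given by finitely many conditions, because $\fa$ need not be a $K$-module.
So we use the smaller group
\[C_0(\fa) = \{g \in G(K) \mid (g-1)\cdot\fg \subset \amin(I) \text{ and } g\cdot f - f \in \fa\} \le C(\fa),\]
where $f \in \Omega$ is fixed.
In the other cases put $C_0(\fa) = C(\fa)$.
Membership in $C_0(\fa)$ is tested on $f$ and finitely many generators of $\fg$.
Hence $C_0$ is functorial in the pair $(K,\fa)$ and commutes with directed unions of such pairs.
By Lemma~\ref{scalar}(a), in case C the elements of $C(\fa)$ act locally by scalars on $\fg/\amin(I)$.
So in all cases $E(\fa) \le C_0(\fa)$.

(a) Put $\fa = \lev X$ and $N = [X,E]$.
This is a normal subgroup of $E$ contained in $E(\fa)$.
Let $\fa'$ be the level of $N\cap E(K')$ over $K'$.
The union of all $\fa'$ is $\lev N$.
If $g \in X$ and $\omega \in \Omega$ are defined over $K'$, then $g\cdot\omega - \omega \in \fa'$ by Proposition~\ref{finitely-generated}(a).
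Therefore
\begin{equation}\label{same-level}
\lev\,[X,E] = \lev X.
\end{equation}
Now let $g \in E(\fa) \le C_0(\fa)$.
Then $g \in C_0(\fa')$ for large $K'$, and so $[g,E(K')] \le N$ by Proposition~\ref{finitely-generated}(a).
Together with~\eqref{relative-perfect}, this gives $E(\fa) \le N$.

(b) Let $y \in \fa$ be defined over $K'$, and let $\fa'$ now be the level that it generates over $K'$.
By Proposition~\ref{finitely-generated}(b) and~\eqref{same-level}, the group $E(\fa')$ has level $\fa'$.
It lies in $C_0(\fa') \le C(\fa)$, so $y \in \lev C(\fa)$.
Thus $\lev C(\fa) = \fa$, and $\lev E(\fa) = \fa$ by~\eqref{same-level}.
The inclusions $C(\fa) \subset \Trans(E(\fa)) \subset \Trans(C(\fa))$ are clear, and $\Trans(C(\fa)) \subset C(\fa)$ by~\eqref{same-level}.

(c) If $H$ is normalized by $E$ and $\fa = \lev H$, then $E(\fa) = [H,E] \le H \le C(\fa)$.
Conversely, these inclusions for any level $\fa$ imply $[H,E] \le E(\fa) \le H$, and they imply $\lev H = \fa$ by (b).
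\end{proof}

\begin{corollary}\label{root-generators}
Suppose that $\Gsc$ has a split torus over $K$, with a constant root system $\Phi$, that is standard over every $K_\fp$.
This holds, for example, if $K$ is local.
Then $E(\fa)$ is the normal closure in $E(K)$ of the groups $U_\alpha(K)\cap C(\fa)$, $\alpha \in \Phi$.
\end{corollary}
\begin{proof}
Let $N$ be this normal closure.
Lemma~\ref{root-levels}(b,c) holds over $K$ by localization.
So $\lev N = \fa$, and $E(\fa) = [N,E(K)] \le N$.

For the opposite inclusion we may assume that $K$ is finitely generated.
Indeed, an element of $U_\alpha(K)\cap C(\fa)$ lies in $U_\alpha(K')\cap C(\fa')$ for a level $\fa' \subset \fa$ over some finitely generated $K'$, and $E(\fa') = [E(\fa'),E(K')] \le [C_0(\fa),E(K)] \le E(\fa)$.
Consider the image of $E(\fa)\cap U_\alpha(K)$ in $\fa_\alpha$.
By Proposition~\ref{finitely-generated}(a), for every $\fp$ it contains $s^2\fa_\alpha$ with some $s \notin \fp$.
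These squares generate the unit ideal of $K_0$, so the image is $\fa_\alpha$.
Apply this first to $2\alpha$, if it is a root, and then to $\alpha$.
\end{proof}

\begin{corollary}\label{orthogonal}
Let $(M,q)$ be a semiregular quadratic projective $K$-module of constant odd rank at least $7$, with Witt index at least $2$ over every $K_\fp$.
Let $G = \mathrm{SO}(M,q)$.
A subgroup $H \le \mathrm{O}(M,q)$ is normalized by $E(K)$ if and only if
\[E(\fs I + \fg J) \le H \le C(\fs I + \fg J)\times\mu_2(K)\]
for some ideals with $I^{(2)} \subset J \subset I$.
The pair $(I,J)$ is unique.
\end{corollary}
\begin{proof}
We have $\mathrm{O}(M,q) = G(K)\times\mu_2(K)$, and the second factor is central.
So $[H,E(K)] = [X,E(K)]$, where $X$ is the projection of $H$ to $G(K)$.
Apply Theorem~\ref{main}(a,b).
\end{proof}

If $M$ splits off two hyperbolic planes over $K$, then Corollary~\ref{root-generators} identifies the lower bound with the group $\mathrm{EO}(M,q,N_0,J)$ of~\cite{danilevich}, where $N_0 = (\fs I+\fg J)_{\eps_1}$.
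By Theorem~\ref{main}(b), the upper bound is the transporter of $E(K)$ into this group, which is the upper bound used there.
So the main theorem of~\cite{danilevich} is the globally isotropic case of Corollary~\ref{orthogonal}.

\end{document}
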